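# Transition temperature of the BCS–Bose crossover beyond the XY-model in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the temperature of phase decoherence in an electron gas with $\delta$-function attraction, treating amplitude fluctuations and vortices together. The small parameter is $1/N$, where $N$ is the number of electron flavors. In two dimensions we obtain the Kosterlitz-Thouless temperature to first order in $1/N$ at every coupling. It merges with the temperature of pair formation like $(\ln N)/N$, with a coefficient given in closed form. At strong coupling it passes through a maximum $N\epsilon_F/[2\ln(15.1N)]$. In three dimensions we find the leading term beyond the known $1/N$ correction, which equals $1.55\,\epsilon_F(\ln N)/N^2$ at unitarity. We also prove that the XY-model approximation to the transition temperature increases strictly with coupling and density for every $N$, including $N=1$.

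## 1 Introduction

The evolution of a BCS superconductor into a condensate of bound pairs has been studied since the work of Refs. [1, 2]. It involves two temperatures: pairs form near the mean-field temperature $T^*$, and they become phase coherent at a lower temperature. In three dimensions the latter can be estimated from Gaussian fluctuations [3]. In two dimensions the Gaussian equations are infrared divergent and give no transition [4].

The usual way around this difficulty is to insert the mean-field stiffness into an XY-model [5, 6]. With this method Babaev and Kleinert [6] found that the Kosterlitz-Thouless temperature behaves like $T_{\rm KT}\simeq T^*-4T^{*2}/\epsilon_F$ at weak coupling and tends to $\epsilon_F/8$ at strong coupling. From these limits, and similar ones in three dimensions, they inferred that the transition temperature is monotonic in coupling and density.

Much has been learned since then. The value $\epsilon_F/8$ is an upper bound [7]. The two extreme limits are known [8]: at weak coupling $T_{\rm KT}$ is reduced by the Gor'kov–Melik-Barkhudarov factor, and at strong coupling it falls slowly to zero, as in a dilute Bose gas [9, 10]. Between the limits there are Monte Carlo data [11] and approximate theories, based on a Gaussian-corrected stiffness [12], a bosonic phase-space criterion [13], or a truncated renormalization group [14]. None of these theories has a small parameter in the crossover region. In three dimensions such a parameter is supplied by a large number $N$ of flavors, and $T_c$ is known to order $1/N$ [15, 16]. In two dimensions the $1/N$ correction suffers from the divergence of Ref. [4].

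In this paper we remove that divergence and obtain $T_{\rm KT}$ through the whole crossover to first order in $1/N$. We locate its maximum, and we carry the three-dimensional expansion to the next logarithmic order. We also prove the monotonicity stated in Ref. [6] for the XY-model equations.

The method is to match the static pair field to the classical $|\phi|^4$ theory, whose critical point is known. This idea is not ours. It was developed for dilute Bose gases [10, 17] and for the relativistic Yukawa model [18, 19]. The closest work is that of Caracciolo, Mognetti and Pelissetto [19], who found shifts of the forms $(\ln N)/N$ and $(\ln N)/N^2$ for the Ising transition of the Yukawa model. A logarithmic shift in weakly coupled films is also known from Ginzburg-Landau theory [20]. The new results here are those for the crossover problem, where the number equation, the vortices and the bound pairs all enter.

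The monotonicity statements are proved outright. The $1/N$ results are asymptotic expansions whose errors are established by diagrammatic power counting.

## 2 Model

We use the $N$-flavor Hamiltonian of Refs. [15, 16] in $d=2,3$ dimensions ($\hbar=k_B=1$):

$$
H=\int d^dx\Big[\sum_{i=1}^N\sum_\sigma\psi^\dagger_{i\sigma}\Big(-\frac{\nabla^2}{2m}-\mu\Big)\psi_{i\sigma}+\frac gN P^\dagger P\Big],\qquad P=\sum_{i}\psi_{i\downarrow}\psi_{i\uparrow},\quad g<0. \tag{1}
$$

For $N=1$ this is the model of Ref. [6]. The density $n$ per flavor is held fixed and defines $\epsilon_F$. The density of states per spin, $\nu(\epsilon)$, is proportional to $\epsilon^{d/2-1}$. In two dimensions $\nu=m/2\pi$ and $\epsilon_F=\pi n/m$.

Integrating out the fermions gives an action for the pair field $\Delta$ with an overall factor $N$. Each vertex therefore carries a factor $N$ and each pair propagator a factor $1/N$. Let $G(k)=1/(i\omega-\xi_{\bf k})$, with $\xi_{\bf k}={\bf k}^2/2m-\mu$. We write $\sum_k$ and $\sum_Q$ for $T$ times the Matsubara sum and momentum integral, with $Q=({\bf q},\Omega)$ and the usual factor $e^{i\Omega0^+}$. The inverse pair propagator is $NM(Q)$, where

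$$
M(Q)=-\frac1g-\sum_kG(k)G(Q-k). \tag{2}
$$

The quartic vertex that couples a uniform field to a fluctuation $Q$ is $NV(Q)$, where

$$
V(Q)=2\sum_kG(k)^2G(-k)G(Q-k). \tag{3}
$$

For $N\to\infty$ mean-field theory is exact. With $E=\sqrt{(\epsilon-\mu)^2+\Delta^2}$, the gap equation is

$$
X(\mu,\Delta,T)\equiv\int_0^\infty d\epsilon\,\nu(\epsilon)\Big[\frac{\tanh(E/2T)}{2E}-\frac1{2\epsilon+\epsilon_*}\Big]
=\begin{cases}\frac\nu2\ln(\epsilon_*/\epsilon_0),&d=2,\\[2pt] -m/4\pi a_s,&d=3.\end{cases} \tag{4}
$$

Here $\epsilon_0$ is the two-body binding energy and $a_s$ the scattering length. The constant $\epsilon_*$ is an arbitrary reference energy for $d=2$ and is zero for $d=3$.

A partial integration splits the mean-field density $n=\int d\epsilon\,\nu\,[1-(\epsilon-\mu)\tanh(E/2T)/E]$ into $n=n_s+n_n$, with

$$
n_s=\frac{8\Delta^2}{d}\int d\epsilon\,\epsilon\,\nu\,B(E),\qquad
n_n=\frac1{dT}\int d\epsilon\,\frac{\epsilon\,\nu}{\cosh^2(E/2T)}, \tag{5}
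$$

where $B(E)=T\sum_\omega(\omega^2+E^2)^{-2}$. The stiffness is $J=Nn_s/4m$.[^1]

For a small static field the free energy density per flavor is $\alpha|\Delta|^2+c|\nabla\Delta|^2+\frac b2|\Delta|^4$, with

$$
\alpha=M(0),\qquad b=\tfrac12V(0)=\int d\epsilon\,\nu\,B(\epsilon-\mu),\qquad c=\frac{\mu b-\alpha_\mu/2}{dm}. \tag{6}
$$

The last relation follows from (5), since $n_s\to8mc\Delta^2$. We denote the partial derivatives of $\alpha$ by $\alpha_\mu,\alpha_T$, and those of the free density $n_0(\mu,T)$ by $n_\mu,n_T$.

The temperature $T^*$ solves $\alpha=0$ and $n_0=n$. If these conditions are perturbed to $\alpha=-\delta_1$ and $n_0=n+\delta_2$, then to first order

$$
T-T^*=-\frac{n_\mu\delta_1+\alpha_\mu\delta_2}{W},\qquad W=\alpha_Tn_\mu-\alpha_\mu n_T. \tag{7}
$$

Since $\alpha_\mu<0$ and the other three derivatives are positive, $W>0$.

## 3 Pair Fluctuations in Two Dimensions and Kosterlitz-Thouless Transition

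We begin with the XY-model, in a form that also covers three dimensions. Its transition temperature $T_{XY}$ is fixed by

$$
n_s(\mu,\Delta,T)=K\,(mT)^{d/2}, \tag{8}
$$

together with (4) and (5). In two dimensions the condition $T=\pi J/2$ gives $K=8/\pi N$. Only $K>0$ will be used.

We need the following signs.

- Since $\tanh(E/2T)/E$ decreases with $E$ and $T$, we have $\partial_\Delta X<0$ and $\partial_TX<0$.
- Since $\nu$ is nondecreasing, a partial integration gives $\partial_\mu X>0$.
- Both $n_s$ and $n_n$ have the form $\int d\xi\,(\xi+\mu)_+^{d/2}w(\xi)$, with $w$ even, positive and independent of $\mu$. Both therefore increase with $\mu$.
- We have $\partial_\Delta n_n<0$, while $\partial_\Delta n=4\Delta\int d\epsilon\,\nu\,(\epsilon-\mu)B\ge0$ because $B$ is even in $\epsilon-\mu$. Hence $\partial_\Delta n_s\ge|\partial_\Delta n_n|>0$.

Now measure energies in units of $T$. As $\Delta$ grows, $n_s$ rises from $0$ to $\infty$. For each $\mu$, Eq. (8) thus has exactly one solution $\Delta(\mu)$, and $\Delta'=-\partial_\mu n_s/\partial_\Delta n_s<0$. Along this curve $n_s$ is constant, so that

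$$
\frac{dX}{d\mu}\ge\partial_\mu X>0,\qquad
0<\frac{dn}{d\mu}=\partial_\mu n_n+\Delta'\,\partial_\Delta n_n\le\partial_\mu n_n+\partial_\mu n_s. \tag{9}
$$

In two dimensions this says that $\epsilon_0/T$ decreases and $\epsilon_F/T$ increases along the curve. For $\mu\to-\infty$ we have $X\to-\infty$, and for $\mu\to\infty$ we have $n\to\infty$. So $\epsilon_0/\epsilon_F$ takes every positive value exactly once. It follows that *$T_{XY}$ is unique, increases strictly with $\epsilon_0$ at fixed density, and increases strictly with the density at fixed $\epsilon_0$.*

We now turn to the true transition of the model (1). Divide $\Delta$ into a soft part, with $\Omega=0$ and $q<\Lambda$, and a hard remainder. The cutoff $\Lambda$ is independent of $N$. Put $\tilde M(Q)=M(Q)-M(0)$. From (2),

$$
{\rm Re}\,\tilde M(Q)=\tfrac12\sum_k|G(k)-G(Q-k)^*|^2>0\qquad(Q\ne0),
$$

so no hard mode is critical. At $T>0$ the vertices are analytic in the static momenta. The hard modes can therefore be integrated out in powers of $1/N$, leaving a local action. In terms of $\phi=\sqrt{Nc/T}\,\Delta$, its leading part is

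$$
S=\int d^dx\Big[|\nabla\phi|^2+r|\phi|^2+\frac u2|\phi|^4\Big],\qquad u=\frac{Tb}{Nc^2},\qquad
c\,r=\alpha+\frac1N\sum_{Q\ \rm hard}\frac{V(Q)}{\tilde M(Q)}. \tag{10}
$$

To see what has been neglected, give the soft lines a mass $\kappa$ and subtract it again as a counterterm. Up to logarithms, a soft graph for the inverse susceptibility has the size $\kappa^2\prod(v/\kappa^2)$. The product runs over the vertices, and $v$ is the strength of a vertex with each gradient counted as $\kappa$. Parts dominated by $q\sim\Lambda$ count as hard loops.

For the quartic vertex $v=u$, so all graphs become comparable when $\kappa^2\sim u\sim1/N$. This is the critical region, where vortices unbind, and these graphs must all be summed. At this value of $\kappa$ the other contributions are small:

- A vertex with $2j\ge6$ legs has $v\sim N^{1-j}$, and is suppressed by at least $1/N$.
- Two extra gradients cost a factor $\kappa^2\sim1/N$.
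- Hard loops change $c$ and $u$ by relative amounts of order $1/N$.

The only hard correction to be kept is the one displayed in $r$, because $r$ is itself of order $u$. The first neglected terms contain at most two logarithmic integrals and are $O(\ln^2N/N^2)$.

The sum of the critical graphs is known from the work of Prokof'ev, Ruebenacker and Svistunov [10]. For bosons of mass $m_B$ with a weak interaction $U$, the transition occurs at

$$
\mu_B=\frac{m_BTU}{\pi}\ln\frac{C_1}{m_BU},\qquad n_B=\frac{m_BT}{2\pi}\ln\frac{C_2}{m_BU}, \tag{11}
$$

where $C_1=13.2\pm0.4$ and $C_2=380\pm3$. They also showed that different ultraviolet cutoffs are related through the ideal gas.

The ideal Bose density $(m_BT/2\pi)\ln(T/|\mu_B|)$ equals that of a classical field with $\Lambda^2=2m_BT$. Moreover $r=-2m_B\mu_B$, $u=4m_B^2TU$ and $\langle|\phi|^2\rangle=n_B/2m_BT$. The arguments of the logarithms in (11) are therefore $2C_i\Lambda^2/u$, and the critical point of (10) is

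$$
r=-2u\int^\Lambda\!\frac{d^2q}{(2\pi)^2}\frac1{q^2+\kappa_1^2},\qquad
\langle|\phi|^2\rangle=\int^\Lambda\!\frac{d^2q}{(2\pi)^2}\frac1{q^2+\kappa_2^2},\qquad
\kappa_i^2=\frac u{2C_i}. \tag{12}
$$

The density is minus the $\mu$-derivative of the free energy. The hard modes contribute $-N^{-1}\sum\partial_\mu M/\tilde M$ to $n$, and the soft modes contribute $-\alpha_\mu\langle|\Delta|^2\rangle$. When (10) and (12) are combined, $\Lambda$ cancels and we find

$$
\alpha+\frac1N\sum_Q\frac{V(Q)}{\tilde M(Q)+c\kappa_1^2\,\delta_{\Omega,0}}=0, \tag{13}
$$

$$
n=n_0-\frac1N\sum_Q\frac{\partial_\mu M(Q)}{\tilde M(Q)+c\kappa_2^2\,\delta_{\Omega,0}}. \tag{14}
$$

These equations determine $T_{\rm KT}$ with an error $O(\ln^2N/N^2)$. They are the Gaussian equations, with their two infrared divergences cut off at two different, known scales.

Both sums converge in the ultraviolet. In the vacuum all singularities lie at positive energy and the frequency sums vanish. What remains carries an occupation factor and falls at least like $q^{-4}$.

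To solve (13) and (14), we separate the finite parts of the sums:

$$
\begin{aligned}
I_1&=\lim_{\kappa\to0}\Big[\sum_Q\frac{V}{\tilde M+c\kappa^2\delta_{\Omega,0}}-\frac{bT}{2\pi c}\ln\frac{4mT}{\kappa^2}\Big],\\
I_2&=\lim_{\kappa\to0}\Big[\sum_Q\frac{\partial_\mu M}{\tilde M+c\kappa^2\delta_{\Omega,0}}-\frac{\alpha_\mu T}{4\pi c}\ln\frac{4mT}{\kappa^2}\Big].
\end{aligned} \tag{15}
$$

They are evaluated at the mean-field point and do not depend on $N$. We label that point by $x=\mu/T^*$, so that $\epsilon_F=T^*\ln(1+e^x)$, and define

$$
\begin{gathered}
f=\frac1{1+e^{-x}},\qquad s=\ln(1+e^x)-xf,\qquad h=\frac{\tanh(x/2)}{2x},\\
\hat b=\int_{-x}^\infty dz\,\frac{\sinh z-z}{8z^3\cosh^2(z/2)},\qquad \hat c=x\hat b+\frac h2 .
\end{gathered} \tag{16}
$$

Differentiating (4) and $n_0=2\nu T\ln(1+e^x)$, and using (6), gives

$$
\alpha_\mu=-\frac{\nu h}T,\quad\alpha_T=\frac{\nu f}T,\quad n_\mu=2\nu f,\quad n_T=2\nu s,\quad b=\frac{\nu\hat b}{T^2},\quad c=\frac{\nu\hat c}{2mT}.
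$$

Thus $W=2\nu^2(f^2+hs)/T$ and $T/4\pi c=T^2/\hat c$. The two logarithms become

$$
L_i=\ln\frac{4mT}{\kappa_i^2}=\ln\frac{NC_i\hat c^2}{\pi\hat b}.
$$

In Eq. (7) we now have $N\delta_1=2bT^2L_1/\hat c+I_1$ and $N\delta_2=\alpha_\mu T^2L_2/\hat c+I_2$. This yields our main result, valid at any fixed $\epsilon_0/\epsilon_F$:

$$
\boxed{\;\frac{T_{\rm KT}}{T^*}=1-\frac1N\left[\frac{4f\hat b\,L_1+h^2L_2}{2\hat c\,(f^2+hs)}+R\right]+O\!\Big(\frac{\ln^2N}{N^2}\Big)\;} \tag{17}
$$

Here $R=(n_\mu I_1+\alpha_\mu I_2)/T^*W$ is independent of $N$. It contains the ordinary self-energy correction to the pairing scale.

The two temperatures therefore merge as $A(\ln N)/N$, with

$$
A=\frac{4f\hat b+h^2}{2\hat c\,(f^2+hs)}.
$$

For example, the chemical potential changes sign at $\epsilon_0=\pi e^{-\gamma}\epsilon_F/\ln2$. There $\hat b=7\zeta(3)/16\pi^2$ and $\hat c=1/8$, so that $A=[1+14\zeta(3)/\pi^2]/(1+\ln2)\simeq1.60$.

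The comparison with the XY-model is direct. Near $T^*$, Eq. (8) gives $\Delta^2=4T^2/N\hat c$, and the mean-field equations give $\delta_1=b\Delta^2$ and $\delta_2=\alpha_\mu\Delta^2$. Hence $T_{XY}$ is obtained from (17) by setting $L_1=2$, $L_2=4$ and $R=0$. For large $N$ the XY-model underestimates $T^*-T_{\rm KT}$ at every coupling, by a factor between $\frac14\ln N$ and $\frac12\ln N$.

At weak coupling $x\simeq\epsilon_F/T^*\gg1$. Then $f\to1$, $s\to0$, $\hat b\to7\zeta(3)/8\pi^2$ and $\hat c\to x\hat b$, and (17) becomes

$$
T^*-T_{\rm KT}\simeq\frac{2T^{*2}}{N\epsilon_F}\ln\Big(0.45\,N\frac{\epsilon_F^2}{T^{*2}}\Big)+\frac{RT^*}N. \tag{18}
$$

Replacing the logarithm by 2 and dropping $R$ gives back the merging formula of Ref. [6].[^2]

At strong coupling, $y=\epsilon_0/T\gg1$, the pairs carry a finite part of the density and the linearization (7) fails. Equations (13) and (14) remain valid, because they were derived at fixed $\mu$ and $T$. The fermion loops now take their vacuum values up to terms of order $e^{-y/2}$. In particular,

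$$
M(Q)=\frac\nu2\ln\frac{q^2/4m-i\Omega-2\mu}{\epsilon_0}\simeq\frac\nu{2\epsilon_0}\Big(\frac{q^2}{4m}-i\Omega-2\mu-\epsilon_0\Big),
$$

which describes bosons of mass $2m$.

Their interaction comes from the fermion box. Let $\chi({\bf k})=1/(k^2/m+\epsilon_0)$. For the forward scattering of two on-shell pairs with relative momentum ${\bf p}$, the frequency integral leaves

$$
2\int\!\frac{d^2k}{(2\pi)^2}\,\chi({\bf k})^2\chi({\bf k+p})
=\int\!\frac{d^2k}{(2\pi)^2}\big[2\chi^3-p^2\chi|\nabla\chi|^2\big]+\dots
=\frac\nu{2\epsilon_0^2}\Big(1-\frac{p^2}{3m\epsilon_0}+\dots\Big).
$$

Normalizing the pair field multiplies this by $(2\epsilon_0/\nu)^2/N$, so that

$$
U(p)=\frac{4\pi}{Nm}\Big(1-\frac{p^2}{3m\epsilon_0}+\dots\Big). \tag{19}
$$

The dimensionless coupling is $\tilde g=2mU(0)=8\pi/N$. Repeated scattering at energies between $T$ and $\epsilon_0$ changes it in the usual way [9] to $1/\tilde g=N/8\pi+(\ln y)/4\pi+O(1)$.

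In (14), the function $-\partial_\mu M/\tilde M$ has the pole $2/(q^2/4m-i\Omega)$. The sum therefore counts two fermions for each boson, and we obtain

$$
\epsilon_F\simeq T_{\rm KT}\Big(e^{-y/2}+\frac{2L}N\Big),\qquad
L=\ln\frac{C_2}{\tilde g}\simeq\ln\Big[\frac{C_2}{8\pi}(N+2\ln y)\Big]. \tag{20}
$$

As the binding increases, the unpaired fermions disappear and $T_{\rm KT}$ rises to $N\epsilon_F/2L$. It then falls, because $L$ continues to grow.

To locate the maximum we need the leading effect of the finite size of the pairs. By (19), the Hartree-Fock energy of a pair is $2\int d^2q'\,(2\pi)^{-2}\,n_B({\bf q}')\,U(|{\bf q-q'}|/2)$. Its $q^2$ term is $-(q^2/4m)\,2U(0)n_B/3\epsilon_0$. For $n_B=Nn/2$ we have $U(0)n_B=2\epsilon_F$, so the pair mass is raised by the factor $1+4\epsilon_F/3\epsilon_0$. Equation (11) then gives, for $y\gg\ln N$,

$$
T_{\rm KT}\simeq\frac{N\epsilon_F}{2L}\Big(1-\frac{4\epsilon_F}{3\epsilon_0}\Big). \tag{21}
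$$

Two further corrections do not affect the position of the maximum at leading order.

- The other finite-size effects, including the six-point vertex, change $\tilde g$ by a relative amount $O(\epsilon_F/\epsilon_0)$. They enter under the logarithm, and so are smaller than the mass shift by a factor $1/L$.
- The quantum corrections to (11) for point bosons change $T_{\rm KT}$ by a relative amount $O(\ln N/N)$. They depend on $\epsilon_0$ only through $\tilde g$, so their slope is smaller by another factor $1/N$.

For $\ln y\ll N$ we therefore have $d\ln T_{\rm KT}/d\ln\epsilon_0\simeq4\epsilon_F/3\epsilon_0-2/NL$. This changes sign once, and with $L_0=\ln(C_2N/8\pi)\simeq\ln(15.1N)$ we find

$$
T_{\rm KT}^{\max}=\frac{N\epsilon_F}{2L_0}\Big[1+O\Big(\frac{\ln N}N\Big)\Big]
\qquad\text{at}\qquad
\epsilon_0=\frac23NL_0\,\epsilon_F\Big[1+O\Big(\frac1{L_0}\Big)\Big]. \tag{22}
$$

At this point $y\simeq4L_0^2/3\gg\ln N$, so the unpaired fermions are indeed negligible.

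For $N$ flavors, the strong-coupling limit of the XY-model and the bound of Ref. [7] are both $N\epsilon_F/8$. The true maximum is smaller by the factor $4/L_0$. Thus for large $N$ the bound is not approached at any coupling.

## 4 Pair Fluctuations in Three Dimensions

Here the XY-model estimate of Ref. [6] is $T=3J/n_b^{1/3}$, with $n_b$ the density of pairs. We take $n_b=Nn_s/2$, which is the choice that reproduces the power $T^{*5/2}$ in their merging formula. The condition then has the form (8), and (9) applies.

We must show that $X/n^{1/3}$, which is proportional to $-1/k_Fa_s$, increases along the curve. For $X\le0$ this follows at once from (9). For $X>0$ we use the homogeneity of $X$:

$$
\mu\,\partial_\mu X=\tfrac12X-\Delta\,\partial_\Delta X-T\,\partial_TX>\tfrac12X .
$$

In particular $\mu>0$. For each of $n_s$ and $n_n$, the difference $(\frac32-\mu\partial_\mu)\,n_{s,n}$ equals $\frac32\int d\xi\,\xi\,(\xi+\mu)_+^{1/2}w(\xi)$. This is nonnegative because $w$ is even. Together with (9),

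$$
\frac{d\ln X}{d\mu}>\frac1{2\mu}\ge\frac13\frac{d\ln n}{d\mu}. \tag{23}
$$

The ratio $X/n^{1/3}$ tends to $-\infty$ for $\mu\to-\infty$ and grows like $\ln\mu$ for $\mu\to\infty$. Every value of $1/k_Fa_s$ therefore occurs exactly once. Since $\epsilon_F/T$ increases along the curve, $T_{XY}/\epsilon_F$ increases with $1/k_Fa_s$.

On either side of unitarity, $Ta_s^2\propto X^{-2}$ and $k_F|a_s|\propto n^{1/3}/|X|$ change in the same direction. At unitarity $T_{XY}\propto\epsilon_F$. Hence *in three dimensions too, $T_{XY}$ is unique and increases strictly with the coupling and with the density.*

For the true transition we again use (10). Now $u$ has the dimension of a momentum, and the critical region is $\kappa\sim u$. The only ultraviolet divergent self-energy graphs are the tadpole and the two-loop sunset. The latter is

$$
-2u^2\int d^3x\Big(\frac{e^{-\kappa|x|}}{4\pi|x|}\Big)^3\simeq-\frac{u^2}{8\pi^2}\ln\frac\Lambda\kappa .
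$$

By dimensional analysis the critical point is then [17]

$$
r=-2u\int^\Lambda\!\frac{d^3q}{(2\pi)^3q^2}+\frac{u^2}{8\pi^2}\ln\frac\Lambda u+O(u^2),\qquad
\langle|\phi|^2\rangle=\int^\Lambda\!\frac{d^3q}{(2\pi)^3q^2}+O(u), \tag{24}
$$

where the remainders contain no logarithm.

The hard modes give pure powers of $1/N$. The higher vertices contribute at order $1/N^2$ only through tadpoles, which have no logarithm in three dimensions. The sunset is thus the only source of $\ln N$ at this order, and

$$
\delta_1=\frac{\Sigma_1}N-\frac{T^2b^2}{8\pi^2c^3}\frac{\ln N}{N^2}+O(N^{-2}),\qquad
\delta_2=\frac{\Sigma_2}N+O(N^{-2}). \tag{25}
$$

The sums $\Sigma_1=\sum_QV/\tilde M$ and $\Sigma_2=\sum_Q\partial_\mu M/\tilde M$ are now infrared convergent. Equation (7) gives

$$
T_c=T^*-\frac{\tau_1}N+\tau_2\frac{\ln N}{N^2}+O(N^{-2}),\qquad
\tau_2=\frac{T^{*2}b^2n_\mu}{8\pi^2c^3W}. \tag{26}
$$

The coefficient $\tau_1=(n_\mu\Sigma_1+\alpha_\mu\Sigma_2)/W$ is that of Refs. [15, 16]. The coefficient $\tau_2$ is new, and it is positive at every coupling.

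At weak coupling $W\simeq\nu n_\mu/T$, $c\simeq\epsilon_Fb/3m$ and $b\simeq7\zeta(3)\nu/8\pi^2T^2$, with $\nu^2=m^3\epsilon_F/2\pi^4$. Hence

$$
\frac{\tau_2}{T^*}\simeq\frac{54\pi^4}{7\zeta(3)}\Big(\frac{T^*}{\epsilon_F}\Big)^4. \tag{27}
$$

The critical fluctuations thus enter with the fifth power of $T^*$ and at order $1/N^2$. The XY-model assigns to them the power $5/2$ and the order $1/N$.

At unitarity, in units $\epsilon_F=1$, Ref. [16] gives

$$
T^*=0.4965,\quad\mu=0.7469,\quad n_\mu=1.1720\,n,\quad n_T=1.2581\,n,\quad\alpha_\mu=-0.7846\,n,\quad\alpha_T=1.1804\,n,
$$

so that $W=2.370\,n^2$. It remains to find $b$. With $\nu=\frac34n\sqrt\epsilon$ and $z=\mu+i\omega$, we use $\int d\epsilon\,\sqrt\epsilon/|\epsilon-z|^2=\pi\,{\rm Re}\sqrt z/\omega$. Differentiating with respect to $\omega^2$ gives

$$
b=\frac{3\pi n}4\,T\sum_{\omega>0}\Big[\frac{{\rm Re}\sqrt z}{\omega^3}-\frac1{4\omega|z|\,{\rm Re}\sqrt z}\Big]. \tag{28}
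$$

In units of $T^{-5/2}$ the first four terms are $0.03646$, $0.00163$, $0.00042$ and $0.00017$, and the tail adds $0.00031$. Therefore $b=0.2626\,n$, and (6) gives $c=0.1961\,n/m$. Using $n^2=8m^3/9\pi^4$ and the value of $\tau_1$ from Ref. [16], we obtain

$$
\frac{T_c}{\epsilon_F}=0.4965-\frac{1.31}N+1.55\,\frac{\ln N}{N^2}+O(N^{-2}). \tag{29}
$$

## 5 Conclusion

We have calculated the temperature of phase decoherence in the BCS–Bose crossover with a small parameter at every coupling. In two dimensions, Eqs. (13) and (14) replace the XY-model condition. They lead to the merging law (17) and to the maximum (22). In three dimensions the expansion of $T_c$ ceases to be a power series at second order, with the coefficient (26). The monotonic behavior found in Ref. [6] is an exact property of the XY-model equations in both dimensions. In two dimensions the underlying model does not share it, and at large $N$ we have found where it turns over.

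These expansions are not a quantitative theory for $N=1$. The leading term of (22) satisfies the bound of Ref. [7] only for $N\ge4$. We have also left the constant $R$ in the form of the convergent integrals (15), and we have not calculated the nonlogarithmic $1/N^2$ term in (26).

[^1]: For $d=2$ this is the stiffness of Ref. [6]. For $d=3$ the thermal term printed there is larger by a factor $3/2$. The coefficient in (5) is the one for which $J$ vanishes at $\Delta=0$.

[^2]: The Gor'kov–Melik-Barkhudarov diagram contains two pair propagators. It belongs to order $1/N^2$ and so does not appear in (18).
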